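# Higher peak reduction and finite classifying spaces for McCool groups of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Day's peak reduction theorems to a contractibility theorem, with twists allowed and relative to any collection of special subgroups. We deduce that the stabilizer in $\mathrm{Out}(A_\Gamma)$ of any set of conjugacy classes is of type VF, as are more general McCool groups. This answers a question of Abgrall.

## 1. Introduction

Let $A$ be the right-angled Artin group of a finite graph with vertex set $V$. For $\Delta\subset V$, let $A_\Delta=\langle\Delta\rangle$ be the corresponding special subgroup. For a finite tuple $W$ of conjugacy classes, let $\|W\|$ be the sum of their cyclically reduced lengths.

Let $\mathcal G$ be a collection of subsets of $V$, and let $\mathcal H$ be a family of subgroups of $A$. The *McCool group* $\mathrm{Out}(A;\mathcal G,\mathcal H^t)$ consists of the outer automorphisms that preserve each $A_\Delta$, $\Delta\in\mathcal G$, up to conjugacy and have, for each $H\in\mathcal H$, a representative fixing $H$ pointwise. A group is of *type F* if it has a finite classifying space, and of *type VF* if some finite-index subgroup does.

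### Previous results

For free groups, Whitehead's peak reduction theorem led McCool to finite presentations of stabilizers, and Culler and Vogtmann [CV] to type VF. Guirardel and Levitt [GL] proved type VF for McCool groups of toral relatively hyperbolic groups. For right-angled Artin groups, the best results known to us are the following.

* Day [D1] proved peak reduction for the long-range, or *untwisted*, subgroup. This omits the *twists* $v\mapsto vw$ with $v,w$ adjacent. He showed that in general no finite generating set gives peak reduction for all of $\mathrm{Aut}(A)$.
* Day [D2] then proved peak reduction for $\mathrm{Aut}(A)$ using an infinite generating set. He deduced that stabilizers of finite tuples of conjugacy classes are finitely presented.
* Day and Wade [DW] proved that $\mathrm{Out}(A;\mathcal G,\mathcal H^t)$ is of type VF when $\mathcal H$ consists of special subgroups.
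* Abgrall [Ab] proved that its *untwisted subgroup* is of type VF when $\mathcal H$ is a finite family of finitely generated subgroups. He records the question with twists as open, already for finitely many conjugacy classes.
* For such $\mathcal H$, Fioravanti [F] proved that $\mathrm{Out}(G;\mathcal H^t)$ is finitely generated for every compact special group $G$.

### New results

In §2 we define a finite-index subgroup $O\le\mathrm{Out}(A;\mathcal G)$ generated by *elementary* automorphisms, all of which are generalized Whitehead automorphisms in the sense of [D2]. In §4 we construct a finite-dimensional simplicial complex $K$ with a right $O$-action, covered by finite cones $\mathrm{St}(\varphi)=\mathrm{St}(1)\varphi$, $\varphi\in O$.

**Theorem A (higher peak reduction).** *Let $W$ be a finite tuple of conjugacy classes.*

1. *$K$ is contractible. Each simplex stabilizer is commensurable with an extension, with polycyclic kernel, of a product of groups $\mathrm{GL}_k(\mathbb Z)$.*
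2. *Every nonempty sublevel complex $K_n(W)=\bigcup_{\|\varphi W\|\le n}\mathrm{St}(\varphi)$ is contractible, and $\mathrm{Stab}_O(W)$ acts cocompactly on it.*
3. *Every $\alpha\in O$ is a product $\alpha_k\cdots\alpha_1$ of elementary automorphisms such that the lengths $\|\alpha_i\cdots\alpha_1W\|$ strictly decrease, then stay constant, then strictly increase. Any of the three phases may be empty.*

For $\mathcal G=\emptyset$, part 3 is Day's factorization theorem [D2], up to graph symmetries. Part 2 is its analogue in all dimensions, and gives our main application.

**Theorem B.** *If all but finitely many members of $\mathcal H$ are cyclic, then $\mathrm{Out}(A;\mathcal G,\mathcal H^t)$ is of type VF. The members of $\mathcal H$ need not be finitely generated. The following groups are also of type VF:*

* *the subgroup of $\mathrm{Out}(A)$, or of $\mathrm{Aut}(A)$, fixing each member of an arbitrary set of conjugacy classes;*
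* *the pointwise stabilizer in $\mathrm{Aut}(A)$ of an arbitrary subset of $A$.*

The scheme of attaching stars and pushing partitions comes from [CV] and its untwisted version [CSV]. The use of partitions with many blocks and infinite stabilizers comes from McCullough and Miller [MM]; see also [AM]. The linear description of moves by syllables is Day's [D2]. The new steps are to combine both kinds of partition with twists in one complex, and to compare them by a single inequality (Lemma 10).

### Quoted results

We use standard facts about trees and median graphs, and the following.

**(Q1)** A cyclic word has minimal length in its conjugacy class if and only if it has no subword $zuz^{-1}$ in which every letter of $u$ commutes with the letter $z$. The number $\ell_v$ of letters $v^{\pm1}$ in such a word depends only on the class [S]. We put $\ell_M=\sum_{v\in M}\ell_v$.

**(Q2)** The inversions, transvections and extended partial conjugations lying in $\mathrm{Out}(A;\mathcal G)$ generate a finite-index subgroup of it. A transvection $v\mapsto vw$ preserves $A_\Delta$ up to conjugacy if and only if $v\notin\Delta$ or $w\in\Delta$. Conjugation by $w$ of a union $Q$ of components of $V\setminus\mathrm{st}(w)$ does so if and only if $w\in\Delta$, or $Q\cap\Delta=\emptyset$, or $\Delta\setminus\mathrm{st}(w)\subset Q$. The subgroup of $\mathrm{Out}(A)$ acting trivially on $H_1(A;\mathbb Z/3)$ is torsion-free. See [DW, Theorems B and D, Lemma 2.2].

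**(Q3)** Type F is closed under extensions. A group acting cocompactly on a contractible simplicial complex is of type F if each simplex stabilizer is of type F and fixes its simplex pointwise [G, Chapter 7]. Torsion-free virtually polycyclic groups are of type F [AJ], as are torsion-free finite-index subgroups of finite products of groups $\mathrm{SL}_k(\mathbb Z)$ [BS].

**(Q4)** For every prime $p$, nonconjugate elements of $A$ remain nonconjugate in some finite $p$-group quotient [T].

## 2. Moves and lengths

### Classes and components

Write $S^\pm=S\cup S^{-1}$. Elements of $V^\pm$ are *letters*. Write $v\le w$ if $\mathrm{lk}(v)\subset\mathrm{st}(w)$ and every $\Delta\in\mathcal G$ containing $v$ contains $w$. This is a preorder, and we call its equivalence classes simply *classes*.

Call $v$ *rigid* if every $w\ge v$ lies in $\mathrm{st}(v)$, and *flexible* otherwise. If $u\le v$ and $u\in\mathrm{lk}(v)$, then $v$ is rigid, since $w\ge v$ gives $v\in\mathrm{lk}(u)\subset\mathrm{st}(w)$.

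Hence a class $D$ is either a clique of rigid vertices with a common star, or an edgeless set of flexible vertices with a common link. Let $R_D$ be this star or link, respectively. It is a union of classes. The same observation gives
$$E\le D\ \Longrightarrow\ R_E\subset R_D.\tag{1}$$
Say that $D$ and $E$ *commute* if $E\subset R_D$. This relation is symmetric, and a class commutes with itself exactly when it is rigid. Write $E\preceq D$ if $D$ is rigid, $E\le D$, and $E$ commutes with $D$. This relation is transitive.

Put $L_D=V^\pm\setminus R_D^\pm$. Join two letters of $L_D$ if their vertices are adjacent, or both lie in some $\Delta\in\mathcal G$ disjoint from $D$. The components of this graph are the *$D$-components*.

**Lemma 1.**

(a) *Let $v\notin R_D$. If $v\le D$, then $\{v\}$ and $\{v^{-1}\}$ are $D$-components. Otherwise $v,v^{-1}$ lie in the same $D$-component.*

(b) *If $E\le D$, every $D$-component lies in an $E$-component.*

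(c) *Suppose $D,E$ do not commute, and let $e\in E^\pm$. The $D$-component of $e$ contains $L_D\setminus L_E$. Every other $D$-component lies in an $E$-component.*

*Proof.* (a) The letter $v$ is isolated exactly when $v\le D$. Otherwise $v,v^{-1}$ are joined or have a common neighbour.

(b) Use (1), and note that a member of $\mathcal G$ disjoint from $D$ is disjoint from $E$.

(c) A letter of $L_D\setminus L_E$ is adjacent to $e$, or equals $e^{\pm1}$ with $E$ rigid. In the latter case $E\not\le D$ by (1), so (a) applies. Thus any other $D$-component $Q$ lies in $L_E$. If $\Delta\in\mathcal G$ misses $D$ and $\Delta^\pm$ meets $Q$, then $e\notin\Delta^\pm$, so $\Delta$ misses $E$. Hence $Q$ is connected in $L_E$. ∎

### Moves

For a function $x:V^\pm\to A$, put $\theta_x(z)=x(z^{-1})^{-1}\,z\,x(z)$. When these formulas define endomorphisms,
$$\theta_x\theta_y=\theta_{x\cdot(\theta_x\circ y)}.\tag{2}$$
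A *multiplier set* of class $D$ is $M=D$ if $D$ is rigid, and a singleton $M\subset D$ otherwise. We write $A_M=\mathbb Z^M$ additively, and $\mathrm{st}(M)$ for the common star. A *move* with multiplier set $M$ is a map $\theta_x$, with $x:V^\pm\to A_M$, such that:

* $x$ is constant on $D$-components;
* $x(v)=x(v^{-1})$ unless $v\le D$;
* $\theta_x$ is invertible on $A_M$.

A move respects each relation $[v,w]=1$. If $v,w\notin R_D$, both are conjugated by the same element. If both lie in $R_D$, both commute with $A_M$. If only $v$ lies in $R_D$, then $v\not\le D$ by (1), so $v$ is fixed and commutes with $\theta_x(w)$.

By (2), the moves with multiplier set $M$ form a group. The inverse of $\theta_x$ has function $-\theta_x^{-1}\circ x$. For $\Delta\in\mathcal G$, a move preserves $A_\Delta$ if $D\subset\Delta$, and acts on it by a conjugation otherwise. Adding a constant to $x$ does not change the outer class. For $v\in\mathrm{st}(M)$, only the difference $x(v)-x(v^{-1})$ matters. We usually identify moves with their outer classes.

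Let $D$ be flexible. A *cut* of class $D$ is a union $P$ of $D$-components containing some letter $b\in D^\pm$ but not $b^{-1}$. The *Whitehead automorphism* $(P,b)$ is the move whose function is $b$ on $P-b$ and $0$ elsewhere. In $\mathrm{Out}(A)$ it equals $(L_D\setminus P,b^{-1})$, so it is trivial if $P$ or its complement is a singleton.

Let $\Sigma$ be the finite group of signed permutations of $V$ preserving each class. The *elementary* automorphisms are the elements of $\Sigma$, the moves of rigid classes, and the $(P,b)$. Let $O\le\mathrm{Out}(A;\mathcal G)$ be the group they generate. It contains all moves. The generators in (Q2) are moves, so $O$ has finite index.

On $H_1(A)=\mathbb Z^V$, elements of $O$ send $v$ into the span of $\{w:w\ge v\}$. The diagonal blocks give homomorphisms $\rho_D:O\to\mathrm{GL}(\mathbb Z^D)$, and $\rho_D$ kills the moves of all other classes.

### Lengths

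For $R\subset V$, an *$R$-syllable* of a cyclic word $w$ is a cyclic subword $zuz'$, where $u$ is a word in $R^\pm$ and $z,z'$ are letters outside $R^\pm$ (possibly the same occurrence). Its *ends* are labelled $z$ and $z'^{-1}$. If $w$ is a word in $R^\pm$, we regard $u=w$ as one syllable without ends, and omit the terms involving ends from all formulas.

**Lemma 2** (cf. [D1, D2]). *Let $\theta_x$ have multiplier set $M$, and let $w$ be cyclically reduced. Then $\ell_v(\theta_xw)=\ell_v(w)$ for $v\notin M$. For $d\in M$,*
$$\ell_d(\theta_xw)=\sum_{\mathrm{st}(M)\text{-syllables}}\big|x_d(z)-x_d(z'^{-1})+n_d(u)\big|,\tag{3}$$
*where $x_d$ is the $d$-coordinate of $x$, and $n_d(u)$ is the exponent sum of $d$ in $\theta_x(u)$. For a cut of class $D$,*
$$\ell_b((P,b)w)=\kappa_P(w):=\sum_{R_D\text{-syllables}}\big|1_P(z)-1_P(z'^{-1})\big|.\tag{4}$$

*Proof.* Substitution introduces no letters outside $M^\pm$, so $\ell_v(\theta_xw)\le\ell_v(w)$ for $v\notin M$. The inverse move gives equality.

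After substituting, collect and reduce the $M$-letters within each syllable. Further cancellation outside $M^\pm$ is excluded by the equality just proved. Letters of $M^\pm$ in different syllables are separated by letters outside $\mathrm{st}(M)^\pm$. So the word is cyclically reduced, which gives (3).

Now consider a $\mathrm{st}(b)$-syllable containing $k$ letters $b^{\pm1}$. These all have the same sign, and they divide it into $k+1$ $R_D$-syllables. If $k>0$ and the letters are $b$, its contributions to (3) and (4) both equal $1_P(z)+k-1_P(z'^{-1})$. The case of $b^{-1}$ is symmetric. The case $k=0$ and the case without ends are immediate. ∎

Part (a) of the next lemma follows the idea of Abgrall's reduction from subgroups to conjugacy classes [Ab].

**Lemma 3.**

(a) *For fixed $r,k$, there are finitely many simultaneous conjugacy classes of tuples $(g_1,\dots,g_r)$ with $\|g_ig_j\|\le k$ for all $i,j$.*

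(b) *If $\varphi\in O$ satisfies $\|\varphi(v)\|=1$ and $\|\varphi(vw)\|\le2$ for all $v,w\in V$, then $\varphi\in\Sigma$.*

(c) *The centralizer of a finite subset of $A$ is of type F.*

*Proof.* The Cayley graph of $A$ is median. Collapsing the edges not labelled $v$ gives a map $\pi_v$ onto a Bass–Serre tree with vertex set $A/A_{V-v}$ and translation length function $\ell_v$. Hyperplanes correspond to edges of these trees. Let $C_v(g)$ be the axis or fixed subtree of $g$. Word length satisfies
$$|p^{-1}gp|=\|g\|+2\sum_v d(\pi_vp,C_v(g)).$$
Thus $Y(g)=\bigcap_v\pi_v^{-1}C_v(g)$ is nonempty, convex and $g$-invariant.

We have $\pi_vY(g)=C_v(g)$. For an axis, this follows from connectedness and invariance. If instead $g$ fixes $pA_{V-v}$, cyclically reduce $p^{-1}gp$ inside $A_{V-v}$. Counting separating hyperplanes now gives
$$d(Y(g),Y(h))=\sum_v\delta_v,\qquad \delta_v=d(C_v(g),C_v(h)).$$
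Whenever $\delta_v>0$, the usual formula in a tree gives $\ell_v(gh)=\ell_v(g)+\ell_v(h)+2\delta_v$.

(a), (c) It follows that the convex sets $\{p:d(\pi_vp,C_v(g_i))\le k\text{ for all }v\}$ meet pairwise. By Helly's property their intersection is nonempty. On it, the tuple $(p^{-1}g_ip)_i$ has length bounded in terms of $r,k$. This proves (a). It also shows that the centralizer acts freely and cocompactly on the convex cube subcomplex spanned by the intersection, which proves (c).

(b) On homology, $\varphi$ is a signed permutation, and it preserves classes by triangularity. After composing with an element of $\Sigma$, each $\varphi(v)$ is conjugate to $v$. Homology and the length bound give $\ell_u(\varphi(vw))=\ell_u(\varphi v)+\ell_u(\varphi w)$ for all $u$. So the sets $Y(\varphi v)$ meet pairwise and have a common point $p$. Then $p^{-1}\varphi(v)p=v$ for all $v$. ∎

**Lemma 4.** *Suppose $\theta_x,\theta_y$ have multiplier set $M$ and $\ell_M\circ\theta_x=\ell_M\circ\theta_y$. Then there is a signed permutation $\sigma$ of $M$ such that $\theta_y=\sigma\theta_x$ in $O$, and $y-\sigma\circ x$ is constant outside $\mathrm{st}(M)^\pm$.*

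*Proof.* By Lemmas 2 and 3(b), $\sigma=\theta_y\theta_x^{-1}$ lies in $\Sigma$. By homology it fixes $V\setminus M$. By (2), it remains to show that an inner move $\theta_t$ has $t$ constant outside $\mathrm{st}(M)^\pm$. Homology gives $t(v)=t(v^{-1})$. Let $v,w\notin\mathrm{st}(M)$ be distinct. If they are adjacent, they lie in one component. Otherwise (3), applied to $vw$, gives $t(v)=t(w)$. ∎

## 3. Systems of partitions

An *atom* of class $D$ is a partition $X$ of $L_D$ into at least two nonempty *blocks*, each a union of $D$-components. The class is part of the data. The atom *splits* $v$ if $v,v^{-1}$ lie in different blocks, which forces $v\le D$. If $D$ is flexible, we require that $X$ split some vertex of $D$ and have exactly two blocks, each with at least two letters.

An atom of rigid class *carries* the moves of that class whose functions are constant on its blocks. An atom $X$ of flexible class $D$ *carries*, for each $b\in D$ that it splits, the move $\omega(X,b)=(P,b)$, where $P$ is the block containing $b$. Put $\kappa_X=\kappa_P$; this is independent of the block.

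The *side* opposite a block $B$ is
$$B^*=\begin{cases}L_D\setminus B&\text{if $D$ is flexible},\\(L_D\setminus B)\cup D^\pm&\text{if $D$ is rigid}.\end{cases}$$
Every side meets $D^\pm$. For $z\in L_D$, let $X(z)$ be the unique side not containing $z$.

Two atoms are *compatible* if their classes commute or they have disjoint sides. A *system* is a set of pairwise compatible atoms, possibly empty.

**Lemma 5.**

(a) *Let $X$ have class $D$, and suppose $E$ does not commute with $D$. Then $X(e)\subset L_E$ for every $e\in E^\pm$. If $B$ is a block of an atom of class $E$, a side of $X$ misses $B^*$ if and only if it lies in $B$.*

(b) *Let $F\preceq C$ and $c\in C$. Let $Y$ be an atom whose class $E$ does not commute with $C$. An atom of class $F$ is compatible with $Y$ if and only if one of its blocks contains $Y(c)$.*

*Proof.* (a) The first claim is Lemma 1(c). A side missing $B^*$ misses a letter of $E^\pm$, so it lies in $L_E\setminus B^*=B$. The converse is clear.

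(b) By (1), $E$ does not commute with $F$. So $F^\pm\subset L_E\setminus L_C$ lies in the $E$-component of $c$. Every side of $Y$ other than $Y(c)$ therefore contains $F^\pm$, and meets every side of an atom of class $F$. Now apply (a). ∎

Let $\Pi$ be a system and $C$ a rigid class. Let $\mathcal P_C(\Pi)$ be the coarsest partition of $L_C$ refining the restrictions of all atoms in $\Pi$ of class $\preceq C$. Its blocks are unions of $C$-components by Lemma 1(b). Let $\Omega_C(\Pi)\le O$ be the group of moves of class $C$ whose functions are constant on these blocks.

Call $\Pi$ *closed* if, for every rigid $C$, it contains all atoms of class $C$ that $\mathcal P_C(\Pi)$ refines. By Lemma 5(b), such an atom is compatible with all of $\Pi$. By transitivity of $\preceq$, adding it changes none of the partitions $\mathcal P_{C'}$. So every system has a least closed system $\mathrm{cl}(\Pi)$ containing it, with the same groups $\Omega_C$.

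**Lemma 6.** *Let $\theta_y$ be a move of class $E$ with multiplier set $N$.*

(a) *Let $\theta_x$ have class $D$ and multiplier set $M$, where $D,E$ commute and $D\not\le E$. Then $\theta_y^{-1}\theta_x\theta_y=\theta_{x+\lambda\circ y}$ is a move with multiplier set $M$. Here $\lambda=\theta_x-\mathrm{id}:A_N\to A_M$ vanishes unless $E\preceq D$.*

(b) *Let $(P,b)$ have class $D$ not commuting with $E$. Suppose $P\cap N^\pm=\emptyset$ and $y$ is constant on $P$. Then $(P,b)\theta_y(P,b)^{-1}=\theta_{y'}$ in $O$, where $y'$ equals $y(b^{-1})$ on $P-b$ and equals $y$ elsewhere. This is a move with multiplier set $N$.*

(c) *If $\Pi$ is a system and $D\not\le E$ are rigid, then $\Omega_E(\Pi)$ normalizes $\Omega_D(\Pi)$.*

*Proof.* (a) The move $\theta_y$ fixes $A_M$. By (2), both $\theta_x\theta_y$ and $\theta_y\theta_{x+\lambda\circ y}$ have function $x+y+\lambda\circ y$. If $\lambda\ne0$, then $E\preceq D$, and $x+\lambda\circ y$ defines a move by Lemma 1(b).

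(b) Subtract a constant so that $y=0$ on $P$, and put $g=y(b^{-1})$. The automorphism $(P,b)$ fixes $A_N$, and $\theta_{y'}(b)=g^{-1}b$. If $g\ne0$, then $D\le E$ by Lemma 1(a). In that case $P-b$ is a union of $E$-components by Lemma 1, so $\theta_{y'}$ is a move. By (2), both $(P,b)\theta_y$ and $\theta_{y'}(P,b)$ have function $b$ on $P-b$ and $y$ elsewhere.

(c) If $D,E$ commute, use (a) and the definition of $\mathcal P_D$. Otherwise we show that the two groups commute. We may assume $\Pi$ is closed. Take $\theta_x\in\Omega_D(\Pi)$, $\theta_y\in\Omega_E(\Pi)$, $d\in D$ and $e\in E$.

Normalize $x$ to vanish on the block of $\mathcal P_D$ containing $e$, and on $v^{\pm1}$ whenever $v\in R_D$ and $v\not\le D$. Normalize $y$ to vanish on the block $B$ of $\mathcal P_E$ containing $d$. By Lemma 1(c), $\theta_x$ fixes $A_E$ and $\theta_y$ fixes $A_D$. By (2), it suffices to show that $x(z)\ne0$ implies $z\in B$.

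If $z\in R_D^\pm$, its vertex is $\le D$, so its link misses $E$. Then $z\in L_E\setminus L_D\subset B$. Otherwise $\mathcal P_D$ is an atom $X\in\Pi$ and $z\in X(e)$. This side contains $d$, so it lies in $B$ by Lemma 5. ∎

### Flips

Let $\Pi$ be closed. Let $X\in\Pi$ have flexible class $D$ and split $b\in D$. For each $Y\in\Pi$, define $Y'$ of the same class as follows.

* Obtain $X'$ from $X$ by exchanging $b$ and $b^{-1}$.
* If $Y$ does not split $b$, put $Y'=Y$.
* Suppose $Y\ne X$ has class $E$ and splits $b$. Then $D\le E$ and these classes do not commute, so some block $P$ of $X$ lies in a block of $Y$. Let $\beta$ be the letter of $\{b,b^{-1}\}$ in $P$. Obtain $Y'$ by transferring $P-\beta$ to the block containing $\beta^{-1}$.

The block $P$ is unique. Indeed, if both blocks qualified, then $R_E\subset R_D$, so $E$ would be flexible and $Y$ would have the same blocks as $X$. Then $X$ would split a vertex of $E$, giving $E=D$ and $Y=X$.

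Call $\Pi'=\{Y':Y\in\Pi\}$ the *flip* of $\Pi$ at $(X,b)$, and put $\omega=\omega(X,b)$.

**Proposition 7.**

(a) *$\Pi'$ is a system. Flipping at $(X',b)$ reverses $Y\mapsto Y'$, and $\omega(X',b)=\omega^{-1}$.*

(b) *$\Pi'$ is closed, and $\omega\,\Omega_C(\Pi)\,\omega^{-1}=\Omega_C(\Pi')$ for every rigid $C$.*

(c) *$\ell_b\circ\omega=\kappa_X$ and $\kappa_{X'}\circ\omega=\ell_b$. Every other $Y\in\Pi$ of flexible class satisfies $\kappa_{Y'}\circ\omega=\kappa_Y$.*

*Proof.* (a) Consider the third case of the definition. The blocks of $Y'$ are nonempty unions of $E$-components by Lemma 1, and $Y'$ splits $b$. If $E=D$, the block of $Y$ containing $P$ contains it properly, so $Y'$ is an atom. If $E\ne D$ is flexible, choose $e\in E$ split by $Y$. Since $X$ does not split $e$, the set $P$ contains neither $e$ nor $e^{-1}$. So $Y'$ splits both $e$ and $b$, and is an atom.

The block $P'=(P-\beta)\cup\{\beta^{-1}\}$ of $X'$ lies in a block of $Y'$, properly if $E=D$. So $X',Y'$ are distinct and compatible, and the flip at $(X',b)$ undoes the transfer. Also $(P',\beta^{-1})=(P,\beta)^{-1}$.

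Let $Z\in\Pi$ not split $b$, and let $Y$ split $b$, allowing $Y=X$. Suppose their classes do not commute. By (1), the class of $Z$ does not commute with $D$. The side $Z(b)$ misses $b^{\pm1}$, and all other sides of $Z$ contain both letters. Every side of $X$ or $Y$ contains at least one of them. So $Z(b)$ lies in a block of $X$ and in a block of $Y$, hence in a block of $Y'$.

Finally, let $Y,Z\ne X$ both split $b$ and have noncommuting classes. After possibly exchanging their names, $Y(b^{-1})\cap Z(b)=\emptyset$. If both use the same block $P$, then $P-\beta$ is removed from one of these sides and added to the other, so they remain disjoint. If they use different blocks, rename so that $Y$ uses the block containing $b$. Then $Y'(b^{-1})\subset X'(b^{-1})$ and $Z'(b)\subset X'(b)$ are disjoint.

(b) Suppose $C$ commutes with $D$. Atoms of class $C$ are unchanged. If some atom $Y$ of class $\preceq C$ changes, then $D\preceq C$, so $X$ contributes to $\mathcal P_C$. On $L_C$, which omits $b^{\pm1}$, the common refinement of $X,Y$ equals that of $X',Y'$. Hence $\mathcal P_C(\Pi')=\mathcal P_C(\Pi)$, and closedness at $C$ persists. By Lemma 6(a), $\omega$ normalizes $\Omega_C(\Pi)$.

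Suppose $C$ does not commute with $D$, and take $c\in C$. By Lemma 5(b), $P=X(c)$ lies in a block of each atom in $\Pi$ of class $\preceq C$. On all these atoms, the flip is pullback by the map that sends $P-\beta$ to $\beta^{-1}$ and fixes the other letters. Pullback commutes with common refinement and with restriction to $L_C$. It is an order isomorphism from the partitions of $L_C$ having $P$ inside a block to those having $P'$ inside a block. This proves closedness at $C$, and Lemma 6(b) gives the conjugation formula.

(c) The first two identities follow from (4) and (a). Let $Y\ne X$ have flexible class $E$. Choose $e\in E$ split by $Y$, taking $e=b$ if possible, and put $\gamma=\omega(Y,e)$.

If $Y$ does not split $b$, then $\gamma\omega\gamma^{-1}$ is a move with multiplier $b\ne e$. This follows from Lemma 6(a) for commuting classes, and otherwise from Lemma 6(b) applied to the cut $Y(b)$. So $\ell_e\circ\gamma\omega=\ell_e\circ\gamma$.

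If $Y$ splits $b$ and $E=D$, then (2) gives $\omega(Y',b)\,\omega=\gamma$. If $Y$ splits $b$ and $E\ne D$, then Lemma 6(b) gives $\omega(Y',e)\,\omega=\omega\gamma$. In both cases, apply $\ell_e$. ∎

## 4. The complex

An *arrow* $\alpha:\Pi\to\Pi'$ between closed systems is one of the following:

* $\sigma:\Pi\to\sigma\Pi$, with $\sigma\in\Sigma$;
* $\theta:\Pi\to\Pi$, with $\theta\in\Omega_D(\Pi)$ for some rigid $D$;
* a flip $\omega(X,b):\Pi\to\Pi'$.

Inverses of arrows are arrows. Write $\alpha:\Pi\Rightarrow\Pi'$ if $\alpha\in O$ is the product of a sequence of arrows from $\Pi$ to $\Pi'$.

To each class attach a set of functions on conjugacy classes:
$$\mathcal L_D(\Pi)=\begin{cases}\{\ell_D\circ\theta:\theta\in\Omega_D(\Pi)\}&\text{if $D$ is rigid},\\ \{\ell_b:b\in D\}\cup\{\kappa_X:X\in\Pi\text{ of class }D\}&\text{if $D$ is flexible}.\end{cases}$$

**Lemma 8.** *If $\alpha:\Pi\Rightarrow\Pi'$, then $\mathcal L_C(\Pi')\circ\alpha=\mathcal L_C(\Pi)$ for every class $C$. Moreover, the sets $\mathcal L_C(\Pi)$ determine the closed system $\Pi$.*

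*Proof.* The first claim is clear for $\Sigma$. For flips it follows from Proposition 7 and Lemma 2. Let $\alpha\in\Omega_D(\Pi)$. The case $C=D$ is clear. For rigid $C\ne D$, use Lemma 2 and the equality $\Omega_C\Omega_D=\Omega_D\Omega_C$ from Lemma 6(c). For $Y\in\Pi$ of flexible class, put $\gamma=\omega(Y,c)$. By Proposition 7(b), $\gamma\alpha\gamma^{-1}$ is a move of class $D$. So $\kappa_Y\circ\alpha=\kappa_Y$.

We turn to the second claim. For rigid $C$, Lemma 4 recovers from $\ell_C\circ\theta_x$ the partition of $L_C$ into level sets of $x$. The finest partition so obtained is $\mathcal P_C(\Pi)$, and it determines the atoms of class $C$.

For flexible $C$, note that $\kappa_P(v)=1$ exactly when $P$ contains one of $v,v^{-1}$ but not the other. Thus if $\kappa_P=\kappa_Q$ for two cuts, we may pass to complements so that $(P,b)$ and $(Q,b)$ are both defined. By Lemma 4, $1_P-1_Q$ is constant on $L_C\setminus\{b^{\pm1}\}$. If $P$ is a block of an atom, this forces $P=Q$. So the functions $\kappa_X$ differ from one another and from each $\ell_b=\kappa_{\{b\}}$. ∎

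A *cell* is an equivalence class $[\Pi,\varphi]$ of pairs with $\Pi$ closed and $\varphi\in O$, where $(\Pi,\varphi)\sim(\Pi',\alpha\varphi)$ whenever $\alpha:\Pi\Rightarrow\Pi'$. Put $[\Pi,\varphi]\le[\Pi_1,\varphi]$ when $\Pi\subset\Pi_1$.

An arrow out of $\Pi$ extends to an arrow out of any closed $\Pi_1\supset\Pi$, with the same group element and preserving the inclusion. So the cells above a given cell can be described using any of its representatives. Since arrows preserve $|\Pi|$, we obtain a partial order. By Lemma 8, $[\Pi,\varphi]=[\Pi_1,\varphi]$ implies $\Pi=\Pi_1$.

Let $K$ be the geometric realization of this poset, with action $[\Pi,\varphi]\psi=[\Pi,\varphi\psi]$. The minimal cells $[\emptyset,\varphi]$ correspond to the cosets $T\varphi$, where $T$ is generated by $\Sigma$ and the groups $\Omega_D(\emptyset)$. Let $\mathrm{St}(\varphi)$ be the subcomplex spanned by the cells $\ge[\emptyset,\varphi]$. It is a finite cone, isomorphic to the realization of the poset of closed systems.

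These stars cover $K$. Every elementary $\alpha$ is an arrow out of $\emptyset$ or out of the closure of one atom, so $\mathrm{St}(\varphi)$ meets $\mathrm{St}(\alpha\varphi)$. Hence $K$ is connected.

From now on we also evaluate length functions coordinatewise on sequences $\mathbf W=(W_0,W_1,\dots)$ of finite tuples. The values lie in the lexicographically ordered group $\mathbb Z^{\mathbb N}$. Say that $\alpha$ *shortens* $\mathbf W$ if $\|\alpha\mathbf W\|<\|\mathbf W\|$.

**Lemma 9.** *If $\alpha:\Pi\Rightarrow\Pi'$ shortens $\mathbf W$, then a single arrow out of $\Pi$ shortens $\mathbf W$.*

*Proof.* Choose a class $D$ with $\ell_D(\alpha\mathbf W)<\ell_D(\mathbf W)$. If $D$ is rigid, then $\ell_D\circ\alpha=\ell_D\circ\theta$ for some $\theta\in\Omega_D(\Pi)$. By Lemma 2, $\theta$ shortens $\mathbf W$.

If $D$ is flexible, the matrix $(\ell_b(\alpha c))_{b,c\in D}$ is congruent modulo $2$ to the invertible matrix $\rho_D(\alpha)$. So there is a permutation $\pi$ of $D$ with every $\ell_b(\alpha(\pi b))$ odd. For some $b$ we have $\ell_b(\alpha\mathbf W)<\ell_{\pi b}(\mathbf W)$. The function $\ell_b\circ\alpha\in\mathcal L_D(\Pi)$ is nonzero on $\pi b$ and differs from $\ell_{\pi b}$. It therefore equals $\kappa_X$ for an atom $X\in\Pi$ splitting $\pi b$. Then $\omega(X,\pi b)$ shortens $\mathbf W$. ∎

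## 5. The complex of shortening moves

Fix $\mathbf W$, and fix cyclically reduced representatives of its entries. A *cost* of class $D$ is a function of $x:L_D\to\mathbb Z$ of the form
$$F(x)=\sum_{R_D\text{-syllables of }\mathbf W}\big|x(z)-x(z'^{-1})+n(u)\big|\ \in\mathbb Z^{\mathbb N},$$
where the integer $n(u)$ vanishes if $u$ involves no vertex $\le D$. Formula (4) is a cost. So is (3) for a rigid class, once the values of the move's function on $R_D^\pm$ are fixed.

**Lemma 10 (exchange inequality).** *Let $F,G$ be costs of noncommuting classes $D,E$. Let $x:L_D\to\mathbb Z$ and $y:L_E\to\mathbb Z$ be constant on components. Suppose $x$ vanishes at some letter of $E^\pm$, and $y$ at some letter of $D^\pm$. Put*
$$N=\{z\in L_D\cap L_E:x(z)y(z)\ne0\},\qquad x^-=x-\mathrm{sgn}(x)1_N,\qquad y^-=y-\mathrm{sgn}(y)1_N.$$
*Then $x^-,y^-$ are constant on components, and*
$$F(x^-)+G(y^-)\le F(x)+G(y).$$

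*Proof.* By Lemma 1(c), $N$ is a union of $D$-components and also a union of $E$-components. By the same lemma, $x$ vanishes on $L_D\setminus L_E$ and $y$ vanishes on $L_E\setminus L_D$.

Let $J=R_D\cap R_E$. A vertex of $J$ is adjacent to both $D$ and $E$, so by (1) it is neither $\le D$ nor $\le E$. Thus $n(u)=0$ in both costs for every word $u$ in $J^\pm$.

Give each occurrence of a letter $z$ a left end labelled $z^{-1}$ and a right end labelled $z$. Delete the letters of $J^\pm$, and pair the ends of consecutive remaining letters. Only ends labelled in $N$ change value, each by $1$. Consider a pair with labels $z\in N$ and $t$.

* If $t\in L_D\cap L_E$, the pair bounds a syllable for both costs, and contributes $|x(z)-x(t)|+|y(z)-y(t)|$. If $t\in N$, neither term increases. Otherwise $x(t)=0$ or $y(t)=0$, so one term drops by $1$ and the other rises by at most $1$.
* If $t\in L_D\setminus L_E$, then $x(t)=0$, and the pair bounds a syllable of $F$ whose term drops by $1$. This compensates for the change of $y$ at the end labelled $z$, which raises $G$ by at most $1$.
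* The case $t\in L_E\setminus L_D$ is symmetric.

Summing over pairs proves the inequality in every coordinate. ∎

Call an atom *reductive* if it carries a move that shortens $\mathbf W$. Let $\mathcal R$ be the flag complex whose simplices are the nonempty systems of reductive atoms.

**Proposition 11.** *Suppose $\{\|\alpha\mathbf W\|:\alpha\in O\}$ is well ordered and no element of $T$ shortens $\mathbf W$. Then $\mathcal R$ is empty or contractible.*

*Proof.* Suppose $\mathcal R\ne\emptyset$. Let $D$ be maximal among the classes of reductive atoms. Among the moves carried by atoms of class $D$, choose $\mu$ minimizing $\|\mu\mathbf W\|$. Let $Z$ be an atom carrying $\mu$. If $D$ is flexible, write $\mu=\omega(Z,a)$. Otherwise choose any $a\in D$.

A move of rigid class, or a Whitehead automorphism, that is carried by no atom lies in $T$. So $\mu$ is optimal among all moves of class $D$ in the rigid case, and among all Whitehead automorphisms of class $D$ in the flexible case.

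Call a reductive atom $X$ *good* if its class commutes with $D$, or if $X(a)$ lies in a block of $Z$. Call it *bad* otherwise. The good atoms span a cone with apex $Z$.

**Claim.** *For each bad $X$, there is a block $B_0$ of $Z$ such that transferring $X(a)\setminus B_0$ to the block of $X$ containing $a$ produces a reductive atom $X^\circ$.*

Such an atom is good, since $X^\circ(a)=X(a)\cap B_0$. Let $E$ be the class of $X$. By Lemma 1(c), the new blocks are unions of $E$-components. It therefore suffices to find a shortening move for the new partition. The conditions on the number and size of its blocks then hold because $T$ does not shorten $\mathbf W$.

*Case 1: $E\ne D$.* By maximality $D\not\le E$, so $a,a^{-1}$ lie in one $E$-component. Encode a shortening move carried by $X$ by a function $y$ on $L_E$, as follows.

* If $E$ is rigid, use the move's function, normalized by $y(a)=0$, and choose any $b\in E$.
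* If $E$ is flexible, write the move as $(X(a),b)$ and take $y=1_{X(a)}$.

Let $B_0$ be the block of $Z$ containing $b$. If $E$ is rigid, then $E^\pm\subset B_0$ by Lemma 1(c). Encode $\mu$ by a function $x$ on $L_D$ vanishing on $B_0$: its normalized function if $D$ is rigid, and the indicator of the other block if $D$ is flexible.

Apply Lemma 10 to a coordinate $x_d$ of $x$ and a coordinate $y_e$ of $y$, with the costs given by Lemma 2. Replacing $x_d$ by $x_d^-$ gives a competitor to $\mu$. In the rigid case, we keep the values on $R_D^\pm$. In the flexible case, the new cut still separates $a$ from $a^{-1}$, because $y(a^{\pm1})=0$. Optimality gives $F(x_d^-)\ge F(x_d)$, and hence $G(y_e^-)\le G(y_e)$.

Keep $x$ fixed and repeat, for all $d,e$, until $y$ vanishes wherever $x$ is nonzero. The resulting function agrees with the original $y$ on $X(a)\cap B_0$ wherever $x$ vanishes. If $D$ is flexible, $B_0$ is the zero set of $x$. If $D$ is rigid, we arrange the same by taking $Z$ from the outset to be the partition of $L_D$ into level sets of the function of $\mu$. So the final function equals $y$ on $X(a)\cap B_0\cap L_E$ and is zero elsewhere on $L_E$. It defines a shortening move carried by $X^\circ$.

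*Case 2: $E=D$.* Then $D$ is flexible, and we use the argument of [CV]. For a Whitehead automorphism $(Q,c)$ of class $D$, put $r(Q,c)=\ell_c(\mathbf W)-\kappa_Q(\mathbf W)$. Let $Z_+\ni a$ and $Z_-\ni a^{-1}$ be the blocks of $Z$. Then $r_0=r(Z_+,a)$ is the maximum of $r$.

Put $P=X(a)$, and choose $b\in P$ with $r_1=r(P,b)>0$. Set $P_\pm=P\cap Z_\pm$ and $Q_\pm=Z_\pm\setminus P$, so that $a\in Q_+$. Checking one syllable at a time gives
$$\kappa_{P_-}+\kappa_{Q_+}\le\kappa_P+\kappa_Z,\qquad \kappa_{P_+}+\kappa_{Q_-}\le\kappa_P+\kappa_Z.$$
There are four possibilities.

* If $b\in P_-$, then $r(P_-,b)+r(Q_+,a)\ge r_0+r_1$.
* If $b\in P_+$ and $a^{-1}\in Q_-$, then $r(P_+,b)+r(Q_-,a^{-1})\ge r_0+r_1$.
* If $b\in P_+$, $a^{-1}\in P_-$ and $b^{-1}\in Q_+$, then $r(P_-,a^{-1})+r(Q_+,b^{-1})\ge r_0+r_1$.
* If $b\in P_+$, $a^{-1}\in P_-$ and $b^{-1}\in Q_-$, then $r(P_+,b)+r(P_-,a^{-1})+r(Q_+,a)+r(Q_-,b^{-1})\ge2(r_0+r_1)$.

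Each term involving $Q_\pm$ is at most $r_0$. So $P_+$ or $P_-$ gives a shortening move. This proves the claim.

We now delete the bad vertices one at a time. Among those remaining, choose $X$ with $|X(a)|$ least, preferring a rigid class in case of a tie. We show that every remaining $Y$ compatible with $X$, including $X$ itself, is compatible with $X^\circ$.

This is clear if their classes commute, or if a side of $Y$ misses $X(a)$. Otherwise a side of $Y$ lies in a block $B$ of $X$ with $a\notin B$. Since $B\subset X(a)\subset L_D$, the class of $Y$ does not commute with $D$, and
$$Y(a)\subset B\subset X(a).$$

If $Y$ is good, then $Y(a)$ lies in $B_0$ or misses it. Either way it lies in a block of $X^\circ$.

If $Y$ is bad, minimality gives $Y(a)=B=X(a)$. Then $X$ has flexible class, and by the tie-breaking rule so does $Y$. Each splits a vertex of the other's class, so $Y=X$. This atom is compatible with $X^\circ$, because its other side misses $X^\circ(a)$.

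So the link of $X$ is a cone with apex $X^\circ$, and deleting $X$ preserves the homotopy type. After finitely many deletions, only the cone of good atoms remains. ∎

## 6. Proof of Theorem A

### Contractibility

Let $w_1,w_2,\dots$ list all conjugacy classes, and put
$$\mathbf W=\big(W,\ (v)_{v\in V},\ (vw)_{v,w\in V},\ w_1,\ w_2,\dots\big),\qquad h(\varphi)=\|\varphi\mathbf W\|.$$
By Lemma 3(a), only finitely many $\varphi\in O$ have a given third coordinate. So $h(O)$ is well ordered. By Lemma 3(b), $h(\varphi)=h(\psi)$ exactly when $\psi\in\Sigma\varphi$. We may therefore well order the cosets $T\varphi$ by their least heights, and attach their stars in that order.

Let $\varphi$ have least height in its coset. A cell $[\Pi,\varphi]$ lies in an earlier star exactly when some $\alpha:\Pi\Rightarrow\Pi'$ shortens $\varphi\mathbf W$. By Lemma 9 and closedness, this happens exactly when $\Pi$ contains an atom that is reductive for $\varphi\mathbf W$.

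So the intersection of $\mathrm{St}(\varphi)$ with the union of the earlier stars realizes the poset of closed systems containing a reductive atom. Compare this poset with the poset of simplices of $\mathcal R$, using the order-preserving maps
$$S\mapsto\mathrm{cl}(S),\qquad \Pi\mapsto\Pi_{\rm red}=\{\text{reductive atoms of }\Pi\}.$$
They satisfy $S\subset\mathrm{cl}(S)_{\rm red}$ and $\mathrm{cl}(\Pi_{\rm red})\subset\Pi$, so they are homotopy inverses. By Proposition 11, the intersection is empty or contractible.

Each attachment thus adds a contractible component or is a homotopy equivalence. By transfinite induction, using compactness of spheres at limit stages, every initial union has contractible components, and distinct components never merge. Since $K$ is connected, only the first star is attached along the empty set. Hence every nonempty initial union is contractible. This includes $K$ and each nonempty $K_n(W)$.

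There are finitely many tuples of a given size and of length at most $n$. So $\{\varphi:\|\varphi W\|\le n\}$ is a finite union of cosets $\varphi\,\mathrm{Stab}_O(W)$. This gives cocompactness and proves part 2.

### Peak reduction

If $h(\varphi)$ is not the least height, some elementary $\gamma$ has $h(\gamma\varphi)<h(\varphi)$. If $\varphi$ is least in its coset, this holds because the intersection above is nonempty. Otherwise it follows from Lemma 9 with $\Pi=\emptyset$.

Suppose $W$ is not of minimal length in its $O$-orbit, and apply this to $\varphi=1$. By Lemma 3(b) and homology, the second and third coordinates of $h$ are lexicographically least exactly on $\Sigma$. So $\|\gamma W\|<\|W\|$. This conclusion holds for every nonminimal tuple.

Thus from both $1$ and $\alpha$, strictly shortening elementary steps lead to elements minimizing $\|\varphi W\|$. From there, steps decreasing $h$ keep this length constant and end in the unique $\Sigma$-coset of least height. Join the first path to the reverse of the second by an element of $\Sigma$. This proves part 3.

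### Stabilizers

The stabilizer of $[\Pi,1]$ is $N_\Pi=\{\alpha\mid\alpha:\Pi\Rightarrow\Pi\}$. A simplex stabilizer has finite index in the stabilizer of the least cell of the simplex. By Lemma 6(c),
$$H_\Pi=\prod_{D\text{ rigid}}\Omega_D(\Pi)$$
is a subgroup of $N_\Pi$, and the product may be taken in any order.

This subgroup has finite index. Indeed, by Lemma 8, $N_\Pi$ permutes the finite sets $\mathcal L_D(\Pi)$ with $D$ flexible. Suppose $\alpha$ acts trivially on them. For rigid $D$, Lemma 8 gives $\theta\in\Omega_D(\Pi)$ with $\ell_D\circ\theta\alpha=\ell_D$. Replacing $\alpha$ by $\theta\alpha$ does not affect $\ell_v\circ\alpha$ for $v\notin D$. Doing this for each rigid class gives $\eta\in H_\Pi$ such that $\eta\alpha$ preserves $\|\cdot\|$. So $\alpha\in H_\Pi\Sigma$.

The map $\rho=(\rho_D)_{D\text{ rigid}}$ sends $H_\Pi$ onto $\prod_D\mathrm{GL}(\mathbb Z^D)$. Its kernel on $H_\Pi$ is the product of the groups $\Omega_D(\Pi)\cap\ker\rho$, which are finitely generated abelian by (2). List the rigid classes in an order extending $\le$. Each of these groups normalizes the later ones, so their product is polycyclic. This completes the proof of Theorem A. ∎

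## 7. Proof of Theorem B

Let $O_3$ be the normal subgroup of $O$ acting trivially on $H_1(A;\mathbb Z/3)$.

**Proposition 12.** *For every finite tuple $W$ of conjugacy classes, $\mathrm{Stab}_{O_3}(W)$ is of type F.*

*Proof.* By Theorem A and (Q3), it suffices to treat the simplex stabilizers. After conjugating, and replacing $W$ by a translate, such a stabilizer is a subgroup $J\le O_3$ commensurable with $J_0=\mathrm{Stab}_{H_\Pi}(W)$.

For rigid $D$, let $U_D\subset\mathbb Z^D$ consist of the vectors with finite $\rho_D(J_0)$-orbit. This is a direct summand, invariant under both $J_0$ and $J$, and $J$ acts on it through a finite group.

**Claim.** *There is $q\ge1$ such that every $g\in\mathrm{GL}(\mathbb Z^D)$ that fixes $U_D$ pointwise and satisfies $g\equiv1\pmod q$ lies in $\rho_D(J_0\cap\Omega_D(\Pi))$.*

Let $\Lambda\supset\mathbb Z^D$ be the free abelian group on $\{v\in R_D:v\le D\}$ and the blocks of $\mathcal P_D(\Pi)$. The function $x$ of a move in $\Omega_D(\Pi)$ defines a homomorphism $\hat x:\Lambda\to\mathbb Z^D$ by
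$$\hat x(v)=x(v)-x(v^{-1}),\qquad \hat x(B)=x(B).$$
We have $\rho_D(\theta_x)=1+\hat x|_{\mathbb Z^D}$, and every homomorphism $\hat x$ for which this map is invertible occurs.

To an $R_D$-syllable $zuz'$ of $W$, assign the vector $\nu\in\Lambda$ given by the block of $z$, minus the block of $z'^{-1}$, plus the exponent vector of the vertices $\le D$ in $u$. The move $\theta_x$ acts on $W$ by inserting $\hat x(\nu)$ into each syllable. Let $S\subset\Lambda\otimes\mathbb Q$ be the span of these finitely many vectors.

Any $\eta\in J_0$ can be written $\eta'\theta_x$, where $\theta_x\in\Omega_D(\Pi)$ and $\eta'$ is a product of moves of other classes. Then $\rho_D(\eta)=\rho_D(\theta_x)$ and $\ell_D(\theta_xW)=\ell_D(W)$. By (3), the vectors $\hat x(\nu)$ are bounded independently of $\eta$. So there are finitely many possible restrictions $\hat x|_S$, and hence $S\cap\mathbb Z^D\subset U_D$.

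Choose a linear retraction $p:\Lambda\otimes\mathbb Q\to\mathbb Q^D$ with $p(S)\subset S\cap\mathbb Q^D$. Choose $q$ with $q\,p(\Lambda)\subset\mathbb Z^D$. For $g$ as in the claim, $\hat x=(g-1)p$ is integral and vanishes on $S$. The corresponding move fixes $W$ and maps to $g$. This proves the claim.

It follows that the image of $J$ in $\prod_D\mathrm{GL}(\mathbb Z^D/U_D)$ has finite index. This image is trivial modulo $3$, so it is torsion-free and lies in the product of the special linear groups.

The kernel has finitely generated virtually abelian image under $\rho$, and $J\cap\ker\rho$ is virtually polycyclic by §6. So the kernel is virtually polycyclic. It is torsion-free by (Q2). By (Q3), the kernel and image are of type F, and so is $J$. ∎

To pass to infinite sets, we use a deformation of the Tits representation of a right-angled Coxeter group.

**Lemma 13.** *There is a faithful representation $\tau:A\to\mathrm{SL}_{2|V|}(\mathbb Z[t])$ for which only finitely many conjugacy classes have any given trace.*

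*Proof.* Take two indices $v',v''$ for each vertex $v$. Call distinct indices *linked* unless their vertices are adjacent. Put $\beta_{ii}=-2$, put $\beta_{ij}=t$ for linked $i,j$, and put $\beta_{ij}=0$ otherwise. The maps $s_i(e_j)=e_j+\beta_{ij}e_i$ are reflections, and $s_i,s_j$ commute when $\beta_{ij}=0$. So $\tau(v)=s_{v'}s_{v''}$ defines a representation.

A nontrivial cyclically reduced word $w$ gives a cyclic word in the indices. By (Q1), any two cyclically consecutive occurrences of an index, possibly the same occurrence, are separated by an index linked to it. Expanding the product gives
$$\operatorname{tr}\tau(w)=2|V|+\sum\beta_{j_1j_2}\beta_{j_2j_3}\cdots\beta_{j_kj_1},$$
where the sum runs over nonempty subsequences.

If a nonzero term has a factor $\beta_{ii}$, inserting a linked index raises its degree by $2$. So all terms of top degree have coefficient $1$ and cannot cancel. Starting from the subsequence of all occurrences of $v'$ gives $\deg\operatorname{tr}\tau(w)\ge2\ell_v(w)$ for every $v$. Both assertions follow. ∎

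**Lemma 14.**

(a) *Every subset of $A$ has a finite subset with the same pointwise stabilizer in $\mathrm{Aut}(A)$.*

(b) *Every set $\mathcal C$ of conjugacy classes has a finite subset $W_0$ such that the group fixing every class in $\mathcal C$ has finite index in $\mathrm{Stab}_{\mathrm{Out}(A)}(W_0)$.*

*Proof.* The conditions $\tau'(g)=\tau(g)$ and $\operatorname{tr}\tau'(g)=\operatorname{tr}\tau(g)$ are polynomial equations on the algebraic set of representations $\tau':A\to\mathrm{SL}_{2|V|}(\mathbb Q(t))$. By Hilbert's basis theorem, any family of them is equivalent to a finite subfamily. Taking $\tau'=\tau\circ\varphi$ proves (a).

In the same way, there is a finite $W_0\subset\mathcal C$ whose stabilizer preserves the trace of every $w\in\mathcal C$. By Lemma 13, each such $w$ has finite orbit under this stabilizer. Let $\varphi$ fix $W_0$ and act trivially on $H_1(A;\mathbb Z/6)$. It suffices to show that $\varphi$ fixes $w$.

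Let $p\in\{2,3\}$. By (Q4), the finite $\varphi$-orbit of $w$ injects into the set of conjugacy classes of a finite $p$-group quotient. We may take the kernel to be characteristic. The induced automorphism is trivial on the Frattini quotient, so it has $p$-power order by Burnside's theorem. The size of the orbit is therefore a power of $2$ and a power of $3$, and equals $1$. ∎

*Proof of Theorem B.* Let $H_1,\dots,H_m$ be the noncyclic members of $\mathcal H$. Choose finite sets $S_i\subset H_i$ by Lemma 14(a). Let $\mathcal C$ consist of the conjugacy classes of generators of the cyclic members, and choose $W_0$ by Lemma 14(b). Let $W$ consist of $W_0$ and the classes of all products $gh$ with $g,h$ in the same $S_i$.

The group $O\cap\mathrm{Out}(A;\mathcal G,\mathcal H^t)$ is the subgroup of $\mathrm{Stab}_O(W)$ fixing every class in $\mathcal C$ and the simultaneous conjugacy class of each tuple $S_i$. It has finite index in $\mathrm{Stab}_O(W)$ by Lemmas 14(b) and 3(a), so it is of type VF by Proposition 12. It also has finite index in $\mathrm{Out}(A;\mathcal G,\mathcal H^t)$. This proves the assertions about $\mathrm{Out}(A)$.

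Write $A=A'\times Z(A)$, where $A'\cong\mathrm{Inn}(A)$ is the right-angled Artin group on the noncentral vertices. The subgroup of $\mathrm{Aut}(A)$ fixing given conjugacy classes is an extension, with kernel $A'$, of the corresponding subgroup of $\mathrm{Out}(A)$.

For the pointwise stabilizer of $S\subset A$, we may assume that $S$ is finite by Lemma 14(a). This stabilizer maps onto $\mathrm{Out}(A;\emptyset,\{\langle S\rangle\}^t)$. The kernel is the centralizer in $A'$ of the projection of $S$.

In both cases the kernel is of type F by Lemma 3(c). So the preimage of a finite-index subgroup of type F is again of type F. ∎
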